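\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{Almost Engel elements in birational groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
An element $y$ of a group $G$ is almost Engel if some finite set contains, for each $x\in G$, all but finitely many of the commutators $[x,{}_n\,y]$. Let $G$ be any group of birational transformations of an algebraic variety, of any dimension, over a field of characteristic zero.

We show that finitely many almost Engel elements of $G$ always generate a finite-by-nilpotent subgroup. In particular, the Engel elements of $G$ form its Hirsch-Plotkin radical. If the field is finitely generated, the almost Engel elements form the largest finite-by-hypercentral normal subgroup of $G$.
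\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{birational group} is a subgroup of the group $\Bir(X)$ of birational transformations of a geometrically integral variety $X$ over a field $k$ of characteristic zero. The examples include all linear groups in characteristic zero, the groups of polynomial automorphisms of affine spaces, and the Cremona groups $\Bir(\mathbb P^d)$. Birational groups need not be linear (see \cite{cor}).

Put $x^y=y^{-1}xy$, $[x,{}_0\,y]=x$ and $[x,{}_{n+1}\,y]=[[x,{}_n\,y],y]$, where $[x,y]=x^{-1}x^y$. An element $y\in G$ is (left) \emph{Engel} if for each $x\in G$ the sequence $[x,{}_n\,y]$ reaches $1$. Every element of the Hirsch-Plotkin radical, the largest locally nilpotent normal subgroup, is Engel. A basic problem is to find the classes of groups in which the converse holds. Baer proved the converse for groups with the maximal condition, and Gruenberg \cite{grue} proved it for linear groups. It is false in general: Golod constructed finitely generated Engel groups that are not nilpotent, and Bludov showed that a product of Engel elements need not be Engel (see the survey \cite{abd}).

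The element $y$ is \emph{almost Engel} if there is a finite set $\E(y)$ such that for each $x\in G$ we have $[x,{}_n\,y]\in\E(y)$ for all large $n$. It is \emph{almost nil} if the required size of $n$ does not depend on $x$. Khukhro and Shumyatsky \cite{khushu} showed that a compact group all of whose elements are almost Engel is finite-by-(locally nilpotent). Shumyatsky \cite{shu} showed that a linear group with this property is finite-by-hypercentral, and is finite-by-nilpotent if all its elements are almost nil. Individual elements of finite groups for which $\E(y)$ is small are studied in \cite{khushu2}.

Our aim is to carry this theory from linear to birational groups, and to do so for individual elements, with no hypothesis on the rest of the group.

\begin{theorem}\label{main} Let $G$ be a birational group.
\begin{itemize}
\item[1.] Any finitely many almost Engel elements of $G$ generate a finite-by-nilpotent subgroup.
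\item[2.] The set of Engel elements of $G$ is the Hirsch-Plotkin radical of $G$.
\end{itemize}
\end{theorem}

The subgroup generated by all almost Engel elements can then be described.

\begin{theorem}\label{global} Let $G\leq\Bir(X)$, where $\dim X=d$, and let $A$ be the subgroup generated by the almost Engel elements of $G$.
\begin{itemize}
\item[1.] The elements of finite order in $A$ form a locally finite subgroup $T$. The group $A/T$ is hypercentral, and is soluble of derived length at most $5(d+1)^2$.
\item[2.] Suppose that the field $k$ or the group $G$ is finitely generated. Then $T$ is finite. The almost Engel elements form the largest finite-by-hypercentral normal subgroup of $G$, and the almost nil elements form the largest finite-by-nilpotent normal subgroup of $G$.
\end{itemize}
\end{theorem}

Theorem \ref{main} also yields the Baer-Suzuki theorem for birational groups. Indeed, if $\langle y,y^x\rangle$ is nilpotent for all $x\in G$, then $y$ is Engel, so its normal closure is locally nilpotent. In Theorem \ref{main} it would not be enough to ask that each sequence $[x,{}_n\,y]$ take finitely many values. The generator $y$ of the linear group $\langle a,y\mid a^y=a^2\rangle$ has this weaker property, and its conjugates generate the group. Our proofs do not cover positive characteristic. We also leave open whether $A$ is finite-by-hypercentral over every field $k$.

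The proof in \cite{shu} rests on the Tits alternative and on the minimal condition for centralizers. The first does not help here, since a hypothesis on a few generators does not visibly exclude free subgroups. The second fails in $\Bir(\mathbb P^2_{\mathbb C})$: the maps $(t_1,t_2)\mapsto(\zeta_jt_1,t_2)$, with $\zeta_j$ a root of unity of order $2^j$, have strictly decreasing centralizers. Our substitute is a bound, depending only on the dimension, for chains of \emph{centralizers up to powers}.

To obtain it we combine two known techniques. One is Cornulier's observation \cite{cor} that a birational map permutes all but a proportion $O(1/p)$ of the points over $\F_p$. The other is the $p$-adic method, which turns suitable maps into flows of vector fields \cite{balu,poonen,caxi}. That method has been applied to groups with property (T) by Cantat and Xie \cite{caxi} and to nilpotent groups of automorphisms by Abboud \cite{abboud}. In those applications a subgroup of finite index preserves a $p$-adic polydisc. We work instead with subgroups whose index is only polynomial in a large ball. The group-theoretic part of the proof adapts Baer's normalizer argument \cite[12.3.7]{rob} and uses the virtually soluble case of Theorem \ref{main}, established in \cite{shu}.

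\section{Preliminaries}

Let $y$ be an almost Engel element of $G$. Each sequence $[x,{}_n\,y]$ is eventually periodic, so the smallest possible set $\E(y)$ consists of the periodic points of the map $x\mapsto[x,y]$. We always use this set, which is called the \emph{Engel sink} of $y$ in \cite{khushu}. The centralizer $C_G(y)$ permutes it by conjugation. Hence
\begin{equation}\label{sink}
\text{every element of $C_G(y)$ has a positive power centralizing $\E(y)$.}
\end{equation}
Conjugates of $y$ are almost Engel. The element $y$ stays almost Engel in any subgroup containing it, and its image in any quotient is almost Engel.

\begin{theorem}[{\cite[Theorem 3.3]{shu}}]\label{vs} If a virtually soluble group has a finite generating set consisting of almost Engel elements, then it is finite-by-nilpotent.
\end{theorem}

The next two lemmas are versions of standard arguments (cf. \cite{kirh}).

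\begin{lemma}\label{restr} If $y\in G$ is almost Engel, then the subgroup $\langle x^{\langle y\rangle}\rangle$ is finitely generated for every $x\in G$.
\end{lemma}
\begin{proof} Put $x_n=[x,{}_n\,y]$ and $K_n=\langle x_n^{\langle y\rangle}\rangle$. Since $x_n^y=x_nx_{n+1}$, all $\langle y\rangle$-conjugates of $x_n$ lie in $x_nK_{n+1}$. Thus $K_n=\langle x_n,K_{n+1}\rangle$. For large $n$ the element $x_n$ lies in $\E(y)$, so it has finitely many $\langle y\rangle$-conjugates. Hence $K_0$ is finitely generated.
\end{proof}

\begin{lemma}\label{derived} Let $G$ be generated by finitely many almost Engel elements. Then every term $N$ of the derived series of $G$ is finitely generated, and $G/N$ is finite-by-nilpotent.
\end{lemma}
\begin{proof} By Theorem \ref{vs}, $N$ has finite index in a normal subgroup $G_0$ such that $Q=G/G_0$ is nilpotent. It suffices to show that $G_0$ is finitely generated. Let $\Sigma$ be the image in $Q$ of the set of almost Engel elements of $G$.

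Suppose that $P$ is a proper subgroup of $Q$ generated by elements of $\Sigma$. Take the least $i$ such that $PZ_i(Q)$ contains an element $y\in\Sigma\setminus P$. Then $y$ normalizes $PZ_{i-1}(Q)$. Therefore it normalizes $\langle\Sigma\cap PZ_{i-1}(Q)\rangle=P$.

As $Q$ has the maximal condition, we obtain a series $G_0\lhd G_1\lhd\dots\lhd G_r=G$ in which $G_i=G_{i-1}\langle y_i\rangle$ and $y_i$ is almost Engel. Assume that $G_i$ is finitely generated. Then it is generated by $y_i$ and a finite subset of $G_{i-1}$. By Lemma \ref{restr} the $\langle y_i\rangle$-conjugates of this subset generate a finitely generated subgroup $L\leq G_{i-1}$. It is normal in $G_i$ with cyclic quotient, so $G_{i-1}$ is finitely generated. Downward induction on $i$ finishes the proof.
\end{proof}

A group has \emph{unique roots} if $a^m=b^m$ with $m\geq1$ implies $a=b$. Such a group is torsion-free, and two of its elements commute as soon as some positive powers of them do. We call a group \emph{locally residually-$p$} if its finitely generated subgroups are residually finite $p$-groups.

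\begin{lemma}\label{coprime} Let $H\leq G$ be a locally residually-$p$ subgroup with unique roots. Suppose that an almost Engel element $y\in G$ normalizes $H$, and that $y^m$ centralizes $H$ for some $m$ prime to $p$. Then $y$ centralizes $H$.
\end{lemma}
\begin{proof} Let $x\in H$ and $K=\langle x^{\langle y\rangle}\rangle$. The group $K$ is finitely generated, so it has characteristic subgroups $K_1\geq K_2\geq\cdots$ of $p$-power index with trivial intersection. We may assume that $K_1\cap\E(y)=\{1\}$. Then every sequence $[t,{}_n\,y]$ with $t\in K_1$ reaches $1$. So $y$ acts unipotently on the Frattini quotient of each finite $p$-group $K_1/K_j$. The action is coprime, so $y$ acts trivially on $K_1/K_j$. Hence $y$ centralizes $K_1$, which contains a positive power of $x$. By uniqueness of roots, $x^y=x$.
\end{proof}

A \emph{ladder} of length $m$ in $G$ is a sequence of pairs $(a_1,b_1),\dots,(a_m,b_m)$ such that $[a_i,b_j]=1$ for $i<j$ and $[a_i,b_i]\neq1$ for all $i$. The \emph{centralizer dimension} $\cd(G)$ is the supremum of the lengths of ladders. It equals the supremum of the lengths of strictly descending chains of centralizers, and it does not increase on passing to a subgroup.

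We collect the other known results that will be used. The last two items are needed only for Theorem \ref{global}.

\begin{itemize}
\item A finitely generated finite-by-nilpotent group has the maximal condition and is virtually torsion-free nilpotent. Its elements of finite order form a finite subgroup. A torsion-free locally nilpotent group has unique roots.

\item Baer: a group with the maximal condition that is generated by Engel elements is nilpotent (see \cite[12.3.7]{rob}).

\item Gromov's theorem, in the form due to van den Dries and Wilkie \cite{vddw}: a finitely generated group is virtually nilpotent if, for some constants $C$ and $D$, its ball of radius $n$ has at most $Cn^D$ elements for infinitely many $n$. Conversely, finitely generated virtually nilpotent groups have polynomial growth.

\item Cassels \cite{cassels}: a finitely generated integral domain of characteristic zero embeds in the ring $\Z_p$ of $p$-adic integers for infinitely many primes $p$.

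\item Lang and Weil \cite{lawe}: a geometrically integral variety of dimension $d$ over $\F_p$ has $p^d+O(p^{d-1/2})$ rational points, and a closed subset of smaller dimension has $O(p^{d-1})$. The constants are uniform among the fibres of a scheme of finite type over a finitely generated ring.

\item Let $\cd(G)$ be finite. If $G$ is locally nilpotent, then it is hypercentral (Bludov \cite{bludov}). The Fitting subgroup of $G$ is nilpotent \cite{dewa}, and it contains every $y$ for which there is an $n$ with $[x,{}_n\,y]=1$ for all $x\in G$ (Wagner \cite{wagner}).

\item If $k$ is finitely generated over $\mathbb Q$, then the finite subgroups of $\Bir(X)$ have bounded order. This is \cite[Theorem 1.4]{prsh}, whose hypothesis on the boundedness of Fano varieties was proved by Birkar \cite{birkar}.
\end{itemize}

\section{Large families of subgroups}

In this section $G$ is generated by a finite symmetric set $S$ containing $1$, and $B(n)=S^n$ is the ball of radius $n$. Let $D$ be a positive integer. A family $\mathcal H$ of subgroups of $G$ is \emph{$D$-large} if for every $\varepsilon>0$ there are arbitrarily large $n$ with the following property.

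\begin{quote} For every probability measure $\mu$ on $B(n)$ there exist $H\in\mathcal H$ and a union $U$ of at most $n^D$ left cosets of $H$ such that $\mu(U)\geq1-\varepsilon$.
\end{quote}

\noindent The family is \emph{large} if it is $D$-large for some $D$. For a nonempty finite set $T\subseteq G$ we write
$$H_T=\{a\in G\mid a^t\in H\text{ for all }t\in T\}=\bigcap_{t\in T}tHt^{-1}.$$

\begin{lemma}\label{large} Let $\mathcal H$ be a $D$-large family in $G$, and let $N$ be a normal subgroup of $G$. Let $H$ range over $\mathcal H$.
\begin{itemize}
\item[1.] If $K\leq G$ is finitely generated, the subgroups $H\cap K$ form a $(D+1)$-large family in $K$, for any finite generating set of $K$.
\item[2.] The subgroups $HN/N$ form a $D$-large family in $G/N$.
\item[3.] The subgroups $H_T$ form a $(D|T|+1)$-large family in $G$.
\item[4.] If $G/N$ is virtually nilpotent, the subgroups $H\cap N$ form a $D'$-large family in $G$, where $D'$ depends only on $D$ and $G/N$.
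\item[5.] If $N$ contains every $H$, then $G/N$ is virtually nilpotent.
\end{itemize}
\end{lemma}
\begin{proof} If the generators of $K$ lie in $B(r)$, then the ball of radius $\lfloor n/r\rfloor$ in $K$ lies in $B(n)$. A left coset of $H$ meets $K$ in at most one left coset of $H\cap K$, and Claim 1 follows. For Claim 2, lift a measure on the ball of $G/N$ to $B(n)$.

For Claim 3, let $T\subseteq B(r)$ and let $\mu$ be a probability measure on $B(n-r)$. Let $\mu'$ be the distribution of $gt$, where $g$ has distribution $\mu$ and $t$ is independent and uniform in $T$. For suitable arbitrarily large $n$ we find $H$ and $U$ with $\mu'(U)\geq1-\varepsilon/|T|$. The set of $g$ with $gT\subseteq U$ then has $\mu$-measure at least $1-\varepsilon$. The coset $gH_T$ is determined by the cosets $gtH$ with $t\in T$. So this set is covered by at most $n^{D|T|}$ left cosets of $H_T$, and $n^{D|T|}\leq(n-r)^{D|T|+1}$ for large $n$.

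Claim 4 holds because $B(n)$ meets only polynomially many cosets of $N$, and $g(H\cap N)=gH\cap gN$.

For Claim 5, choose in $B(n)$ one element from each coset of $N$ that meets $B(n)$. Let $\mu$ be uniform on these elements and take $\varepsilon=1/2$. We see that for infinitely many $n$ the ball of radius $n$ in $G/N$ has at most $2n^D$ elements. Gromov's theorem applies.
\end{proof}

Write $a\sim b$ if $[a^r,b^s]=1$ for some positive integers $r,s$. For $Y\subseteq G$ put
$$Y^\perp=\{g\in G\mid g\sim a\text{ for all }a\in Y\}.$$
This set need not be a subgroup. A \emph{virtual ladder} is a sequence of pairs $(a_1,b_1),\dots,(a_m,b_m)$ such that $a_i\sim b_j$ for $i<j$ and $a_i\not\sim b_i$ for all $i$.

\begin{proposition}\label{ladder} Suppose that $G$ has a $D$-large family of subgroups of centralizer dimension at most $c$. Then virtual ladders in $G$ have length at most $c+2D$. Consequently, for any fixed $\Sigma\subseteq G$, a chain of sets of the form $\Sigma\cap Y^\perp$ has at most $c+2D$ strict inclusions.
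\end{proposition}
\begin{proof} Take a virtual ladder of length $m$. After replacing its elements by suitable positive powers, we have $[a_i,b_j]=1$ for $i<j$, and still $a_i\not\sim b_i$. Let all $a_i,b_i$ lie in $B(r)$. For a large integer $n$ put $L=\lfloor n/(mr)\rfloor$. For $e=(e_1,\dots,e_m)\in\{0,\dots,L-1\}^m$ consider the elements
$$\alpha(e)=a_m^{e_m}\cdots a_1^{e_1},\qquad\beta(e)=b_1^{e_1}\cdots b_m^{e_m}$$
of $B(n)$. Let $\mu$ be the average of the distributions of $\alpha(e)$ and $\beta(e)$ for uniform $e$, and take $\varepsilon=1/4$. For arbitrarily large $n$ we obtain a subgroup $H$ with $\cd(H)\leq c$ and a union $U$ of at most $n^D$ left cosets of $H$, such that $\alpha(e)\in U$ for at least half of the tuples and $\beta(e)\in U$ for at least half of the tuples.

Divide the tuples with $\alpha(e)\in U$ into classes according to the coset $\alpha(e)H$. Let $J$ be the set of indices $i$ for which some two tuples of one class differ in the $i$th coordinate and agree in all later ones. Within its class a tuple is determined by its coordinates in $J$. So $L^m/2\leq n^DL^{|J|}$, and for large $n$ this forces $|J|\geq m-D$. For $i\in J$ the corresponding quotient $\alpha(e)^{-1}\alpha(e')$ is an element of $H$ of the form
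$$\alpha_i=ua_i^{s}u',\qquad s\neq0,\quad u,u'\in\langle a_1,\dots,a_{i-1}\rangle.$$
In the same way, for all but at most $D$ indices $i$ the subgroup $H$ contains an element
$$\beta_i=vb_i^{t}v',\qquad t\neq0,\quad v,v'\in\langle b_{i+1},\dots,b_m\rangle.$$

Keep the indices, at least $m-2D$ in number, for which both elements exist. Clearly $[\alpha_i,\beta_j]=1$ for $i<j$. Suppose that $\alpha_i$ commutes with $\beta_i$. It commutes with $v$ and $v'$, and hence with $b_i^t$. Since $u$ and $u'$ commute with $b_i$, it follows that $[a_i^s,b_i^t]=1$. This contradicts $a_i\not\sim b_i$. We have found a ladder in $H$, so $m-2D\leq c$.

Finally, suppose that $\Sigma\cap Y_0^\perp\supsetneq\dots\supsetneq\Sigma\cap Y_m^\perp$. Choose $b_i\in(\Sigma\cap Y_{i-1}^\perp)\setminus Y_i^\perp$, and choose $a_i\in Y_i$ with $a_i\not\sim b_i$. These pairs form a virtual ladder.
\end{proof}

Call a subgroup $H$ \emph{$(c,m)$-good} if it has unique roots, $\cd(H)\leq c$, and $H$ is locally residually-$p$ for some prime $p>m$. A finitely generated group is \emph{admissible} if there are $c$ and $D$ such that, for every $m$, its $(c,m)$-good subgroups form a $D$-large family. Proposition \ref{ladder} applies to every admissible group.

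\begin{lemma}\label{periodic} Let $G$ be admissible. Then its finitely generated subgroups are admissible, and its periodic subgroups are locally finite.
\end{lemma}
\begin{proof} Subgroups of good subgroups are good, so the first assertion follows from Lemma \ref{large}(1). In a finitely generated periodic subgroup all good subgroups are trivial. By Lemma \ref{large}(5) such a subgroup is virtually nilpotent, and hence finite.
\end{proof}

\section{Almost Engel elements in admissible groups}

Throughout this section $G$ is an admissible group and $\Sigma$ is the set of its almost Engel elements. We show that if $\Sigma$ generates $G$, then every nonperiodic normal subgroup contains a central element of infinite order (Theorem \ref{centre}).

\begin{lemma}\label{power} If $y\in\Sigma$ and $y\sim x$, then $y$ commutes with a positive power of $x$.
\end{lemma}
\begin{proof} Replacing $x$ by a power and $G$ by a subgroup, we may assume that $G=\langle x,y\rangle$ and that $y^m$ is central for some $m\geq1$. The elements $y_j=y^{x^j}$, $j\in\Z$, generate a normal subgroup $M$. They all have the same $m$th power.

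Let $K$ be generated by finitely many of the $y_j$. For each of them put $T_j=\{1,y_j,\dots,y_j^{m-1}\}$, and let $T$ be the union of these sets. Let $H$ be a $(c,m)$-good subgroup of the admissible group $K$. The subgroup $H_{T_j}\leq H$ is normalized by $y_j$ and centralized by $y_j^m$. By Lemma \ref{coprime} it is centralized by $y_j$. Hence $H_T\leq Z(K)$. Claims 3 and 5 of Lemma \ref{large} show that $K/Z(K)$ is virtually nilpotent. By Theorem \ref{vs}, $K$ is finite-by-nilpotent.

It follows that the elements of finite order in $M$ form a subgroup $R$, normal in $G$, and that $M/R$ is torsion-free and locally nilpotent. Roots in $M/R$ are unique, so all $y_j$ lie in $yR$. In particular $G/R$ is abelian. Good subgroups of $G$ meet $R$ trivially, so by Claims 4 and 5 of Lemma \ref{large} the group $G$ is virtually nilpotent. Its periodic subgroup $R$ is therefore finite. Thus $y_j$ takes only finitely many values, and the lemma follows.
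\end{proof}

\begin{lemma}\label{fixed} If $y\in\Sigma$ normalizes a nonperiodic subgroup $B$, then $C_B(y)$ is nonperiodic.
\end{lemma}
\begin{proof} Let $F$ be the subgroup of all elements of $B$ that commute with a positive power of $y$. By Lemma \ref{power} it suffices to show that $F$ is nonperiodic. Suppose that it is periodic. Then it is locally finite, by Lemma \ref{periodic}.

Let $u\in B$ and assume that $w=[u,y]\in F$. The subgroup $W=\langle w^{\langle y\rangle}\rangle$ of $F$ is finitely generated, hence finite. All $\langle y\rangle$-conjugates of $u$ lie in $uW$, so $u\in F$.

Now take any $x\in B$. By \eqref{sink} we have $[x,{}_n\,y]\in F$ for large $n$. Applying the previous paragraph $n$ times gives $x\in F$. So $B=F$ is periodic, a contradiction.
\end{proof}

For $Y\subseteq G$ let $C^\circ(Y)$ be the set of elements that commute with some positive power of each element of $Y$. This is a subgroup. By Lemma \ref{power} we may put
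$$P(Y)=\Sigma\cap C^\circ(Y)=\Sigma\cap Y^\perp.$$
Let $\mathcal P$ be the family of all sets $P(Y)$. It contains $\Sigma=P(\varnothing)$ and is closed under conjugation and intersection. By Proposition \ref{ladder} its chains have bounded length.

Each $P=P(Y)$ is normalized by $C^\circ(Y)$, and so by $\langle P\rangle$. If $u\in P$, then \eqref{sink} shows that $\E(u)\subseteq C^\circ(Y)$. Therefore
\begin{equation}\label{closed}
u^x\in P\quad\text{whenever $u\in P$ and $x\in\E(u)$.}
\end{equation}

\begin{lemma}\label{baer} If $P\subsetneq M$ are members of $\mathcal P$, then some element of $M\setminus P$ normalizes $P$.
\end{lemma}
\begin{proof} We use induction on the height of $P$ in $\mathcal P$. If $\langle M\rangle$ normalizes $P$, there is nothing to prove. Otherwise, among the conjugates $P'\neq P$ of $P$ under $\langle M\rangle$, choose one for which $J=P\cap P'$ is maximal. Note that $P'\subseteq M$. Since $P$ and $P'$ have the same height, $J$ is a proper subset of both. By induction there are $u\in P\setminus J$ and $v\in P'\setminus J$ normalizing $J$.

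Define
$$x_1=v^{-1}u,\qquad x_{n+1}=[x_n,u],\qquad w_0=v,\qquad w_n=u^{x_n}\quad(n\geq1).$$
Then $x_{n+1}=w_n^{-1}u$ for all $n\geq0$. Every $w_n$ lies in $M$ and normalizes $J$. We have $w_0\notin P$, while $w_n\in P$ for large $n$ by \eqref{closed}. Choose $n$ such that $w=w_n\notin P$ and $w_{n+1}=u^{w^{-1}u}\in P$.

Since $u$ normalizes $P$, we get $u^{w^{-1}}\in P$. So $P\cap P^{w^{-1}}$ contains $J$ and also the element $u^{w^{-1}}$, which is not in $J$. By the maximality of $J$ we have $P^{w^{-1}}=P$. Thus $w$ is the required element.
\end{proof}

\begin{theorem}\label{centre} Let $G$ be an admissible group generated by finitely many almost Engel elements. If $A$ is a nonperiodic normal subgroup of $G$, then $A\cap Z(G)$ is nonperiodic.
\end{theorem}
\begin{proof} Choose $z\in A$ of infinite order such that $P=P(\{z\})$ is maximal. If $P=\Sigma$, then each of the finitely many generators commutes with a positive power of $z$, and we are done.

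Suppose that $P\neq\Sigma$. By Lemma \ref{baer} some $y\in\Sigma\setminus P$ normalizes $P$. By Proposition \ref{ladder} there is a finite subset $P_0\subseteq P$ with $P_0^\perp=P^\perp$. Let $L$ be generated by the $\langle y\rangle$-conjugates of $P_0$. It is contained in $C^\circ(\{z\})$, and it is finitely generated by Lemma \ref{restr}. So $L$ centralizes a positive power of $z$.

Thus $C_A(L)$ is a nonperiodic subgroup normalized by $y$. By Lemma \ref{fixed} it has an element $z'$ of infinite order that commutes with $y$. Now $z'\in P_0^\perp=P^\perp$. Hence $P(\{z'\})$ contains both $P$ and $y$, contrary to the choice of $z$.
\end{proof}

\section{Birational groups}

Fix $d\geq1$ and an odd prime $p$. Let $\OO$ be the ring of power series in $u_1,\dots,u_d$ over $\Z_p$ whose coefficients tend to zero. Let $E$ be the ring of $\Z_p$-linear endomorphisms of $\OO$. It is $p$-adically complete and has no additive torsion. Denote by $\D_p$ the group of ring automorphisms of $\OO$ that lie in $1+pE$, and put $\D_p(j)=\D_p\cap(1+p^jE)$. These are normal subgroups with trivial intersection, and each $\D_p/\D_p(j)$ is nilpotent of $p$-power exponent. So $\D_p$ is locally residually-$p$.

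The series $\log$ and $\exp$ give mutually inverse bijections between $1+pE$ and $pE$. Hence $\D_p$ has unique roots, and two of its elements commute exactly when their logarithms commute. For $g\in\D_p$ we have $\log g=\lim_j(g^{p^j}-1)/p^j$. Passing to the limit in the identity
$$(g^n-1)(ff')=(g^n-1)(f)\,g^n(f')+f\,(g^n-1)(f')$$
shows that $\log g$ is a derivation of $\OO$. By continuity it is a vector field $\sum f_i\,\partial/\partial u_i$ with $f_i\in\OO$. This is the Bell-Poonen construction \cite{poonen}.

We need one more fact. Let $a,b\in\D_p$ have logarithms $V,W$, and write $[V,W]=VW-WV$. Then
\begin{equation}\label{class2}
\begin{gathered}
\text{$[a,b]$ commutes with $a,b$ if and only if $[V,W]$ commutes with $V,W$,}\\
\text{and in this case $\log[a,b]=[V,W]$.}
\end{gathered}
\end{equation}
Indeed, $\log a^b=\exp(\delta)V$, where $\delta$ is the operator $Y\mapsto[Y,W]$ on $E$. If $[V,W]$ commutes with $V$ and $W$, this gives $a^b=a\exp[V,W]$. Conversely, suppose that $[a,b]$ commutes with $a$ and $b$, and put $C=\log[a,b]$. Then $(\exp\delta-1)V=C$ and $(\exp\delta-1)C=0$. Therefore $\delta V=\log(\exp\delta)V=C$.

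\begin{lemma}\label{local} \
\begin{itemize}
\item[1.] We have $\cd(\D_p)\leq d(d+1)$.
\item[2.] Let $N$ be a group generated by a finite set $T$ containing $1$, and let $H\leq N$ be isomorphic to a subgroup of $\D_p$. Put $I=H_T$ and $Z=Z(N)$. Then $I/(I\cap Z)$ has unique roots, is locally residually-$p$, and has centralizer dimension at most $|T|d\binom{d+2}{2}$.
\end{itemize}
\end{lemma}
\begin{proof} Let $\Phi$ be the field of fractions of $\OO$. For fixed $a\in\D_p$, the condition $[\log a,\log b]=0$ is a system of homogeneous $\Phi$-linear equations in the $d$ coefficients of $\log b$ and their $d^2$ first derivatives. In a ladder, $b_i$ satisfies the equations attached to $a_1,\dots,a_{i-1}$, but not all those attached to $a_i$. So the rank of the combined system grows at each step. This proves Claim 1.

For Claim 2, identify $H$ with a subgroup of $\D_p$. An element $a\in I$ lies in $Z$ exactly when $a^t=a$ for all $t\in T$, and these are equalities in $H$.

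Suppose that $a^m=b^mz$, where $a,b\in I$ and $z\in I\cap Z$. Then $a^m$ commutes with $b^m$, so $a$ commutes with $b$. The element $g=ab^{-1}$ satisfies $(g^t)^m=z=g^m$ for all $t\in T$. Thus $g^t=g$ and $g\in Z$. This proves that roots in $I/(I\cap Z)$ are unique.

Let $I_j$ consist of the $a\in I$ with $a^t\in\D_p(j)$ for all $t\in T$. It is normal in $I$, and $I/I_j$ is nilpotent of $p$-power exponent. If $a\in I_j(I\cap Z)$ for all $j$, then $a^t\equiv a$ modulo every $\D_p(j)$, so $a\in Z$. Hence $I/(I\cap Z)$ is locally residually-$p$.

For $a\in I$ and $t\in T$ put $\lambda_t(a)=\log(a^t)$. We claim that, for $a,b\in I$, the commutator $[a,b]$ lies in $Z$ if and only if
\begin{align*}
[\lambda_t(a),\lambda_t(b)]&=[\lambda_1(a),\lambda_1(b)]&&\text{for all }t\in T,\\
[[\lambda_1(a),\lambda_1(b)],\lambda_1(h)]&=0&&\text{for all }h\in I.
\end{align*}
If $[a,b]\in Z$, then $[a^t,b^t]=[a,b]$ for every $t$, and both equations follow from \eqref{class2}. Conversely, by \eqref{class2} the second equation implies that $[a,b]$ commutes with $a$ and $b$. Then $[a^t,b^t]$ commutes with $a^t$ and $b^t$. Now the first equation and \eqref{class2} give $[a,b]^t=[a,b]$ for all $t\in T$, and the claim follows.

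For fixed $a$ these are homogeneous $\Phi$-linear equations in the derivatives of order at most two of the $|T|d$ coefficients of the fields $\lambda_t(b)$. The rank argument used for Claim 1 gives the stated bound.
\end{proof}

We now find large families in birational groups.

\begin{proposition}\label{geom} Let $G$ be a finitely generated subgroup of $\Bir(X)$, where $\dim X=d\geq1$, and let $m\geq2$. The subgroups of $G$ that embed in $\D_p$ for some prime $p>m$ form a $2(d+1)^2$-large family. In particular, $G$ is admissible.
\end{proposition}
\begin{proof} Let $S$ be a finite symmetric generating set containing $1$. Shrinking $X$, we may assume that it is smooth and affine and has an \'etale map $(t_1,\dots,t_d)$ to $\mathbb A^d$. Each $s\in S$ is an open immersion into $X$ on some dense open subset.

We spread these data out over a finitely generated subring $R$ of $k$. We obtain a smooth affine $R$-scheme $\X$ with geometrically integral fibres, an \'etale map $(t_1,\dots,t_d)\colon\X\to\mathbb A^d_R$, and for each $s\in S$ an open immersion $s\colon\mathcal U_s\to\X$ defined on an open subscheme that meets every fibre.

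By Cassels' theorem $R$ embeds in $\Z_p$ for arbitrarily large primes $p>m$. Take such a prime, and let $\X_p$ be the resulting integral scheme over $\Z_p$. Equality of birational maps is unaffected by extending the ground field, so $G$ acts faithfully on $\X_p$ by birational transformations. Put $\Omega=\X_p(\F_p)$. By the Lang-Weil estimates, for large $p$ we have $p^d/2\leq|\Omega|\leq2p^d$, and at most $Cp^{d-1}$ points of $\Omega$ lie outside any one $\mathcal U_s$. Here $C$ does not depend on $p$.

Call $g\in G$ \emph{regular} at $x\in\Omega$ if it maps an open neighbourhood of $x$ in $\X_p$ isomorphically onto an open subset of $\X_p$. In this case $gx\in\Omega$ is defined and $g^{-1}$ is regular at $gx$. So $g$ is injective on the set of points where it is regular. If moreover $h$ is regular at $gx$, then $hg$ is regular at $x$. It follows that the number $\nu(g)$ of points of $\Omega$ at which $g$ is not regular satisfies $\nu(hg)\leq\nu(h)+\nu(g)$. Hence $\nu(g)\leq Cnp^{d-1}$ for $g\in B(n)$.

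Put $n=\lfloor\sqrt p\rfloor$, and let $\mu$ be a probability measure on $B(n)$. Averaging over $\Omega$, we find a point $x$ such that the elements of $B(n)$ that are regular at $x$ have $\mu$-measure at least $1-2Cn/p$. This bound tends to $1$ as $p$ grows. Let $G_x$ be the subgroup of elements that are regular at $x$ and fix it. If $g$ and $h$ are regular at $x$ and $gx=hx$, then $g^{-1}h\in G_x$. So all elements regular at $x$ lie in at most $|\Omega|$ left cosets of $G_x$.

The group $G_x$ acts faithfully on the local ring of $\X_p$ at $x$, and hence on its completion. The completion is $\Z_p[[v_1,\dots,v_d]]$, where $v_i=t_i-c_i$ and $c_i\in\Z_p$ lifts $t_i(x)$. A $\Z_p$-automorphism $\varphi$ of this ring sends $v_i$ to a series $\varphi_i(v)$ with constant term in $p\Z_p$. Embed the ring in $\OO$ by $v_i\mapsto pu_i$. Then $\varphi$ extends uniquely to $\OO$, by
$$u_i\longmapsto p^{-1}\varphi_i(pu_1,\dots,pu_d).$$
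Thus $G_x$ acts faithfully on $\OO$. In the displayed series the coefficients of degree $j\geq2$ are divisible by $p^{j-1}$. So $G_x$ acts on $\OO/p\OO=\F_p[u_1,\dots,u_d]$ by affine substitutions. The kernel $H$ of this last action embeds in $\D_p$, and its index in $G_x$ is at most $p^{d^2+d}$.

The elements regular at $x$ are therefore covered by at most $2p^{d^2+2d}$ left cosets of $H$. For large $p$ this number is at most $n^{2(d+1)^2}$, so the family is $2(d+1)^2$-large. Its members are $(d(d+1),m)$-good by Lemma \ref{local}(1).
\end{proof}

\begin{lemma}\label{quot} Let $G$ be a finitely generated birational group, and let $N$ be a finitely generated normal subgroup such that $G/N$ is virtually nilpotent. Then $G/Z(N)$ is admissible.
\end{lemma}
\begin{proof} Let $T$ be a finite generating set of $N$ containing $1$. Let $H$ range over the family of Proposition \ref{geom} for a given $m$. By Claims 4, 3 and 2 of Lemma \ref{large}, the images of the subgroups $(H\cap N)_T$ form a $D$-large family in $G/Z(N)$, with $D$ independent of $m$. By Lemma \ref{local}(2) these images are $(c,m)$-good for $c=|T|d\binom{d+2}{2}$.
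\end{proof}

Everything is now in place for the two theorems of the Introduction. Both are trivial if $X$ is a point, so we assume that $d\geq1$.

\begin{proof}[Proof of Theorem \ref{main}] For Claim 1 we may assume that $G$ is generated by finitely many almost Engel elements. By Proposition \ref{geom} it is admissible. As $N$ runs down the derived series of $G$, the sets $N^\perp$ increase. By Proposition \ref{ladder} we can choose a term $N$ such that
$$N^\perp=(N')^\perp.$$
By Lemma \ref{derived}, $N$ is finitely generated and $G/N$ is finite-by-nilpotent. Put $Z=Z(N)$. The group $G/Z$ is admissible by Lemma \ref{quot}, and it is generated by finitely many almost Engel elements.

Suppose that $N/Z$ is nonperiodic. Theorem \ref{centre} gives an element $a\in N$, of infinite order modulo $Z$, such that $[a,G]\leq Z$. The map $h\mapsto[a,h]$ is a homomorphism from $N$ to $Z$, so $a$ centralizes $N'$. Hence $a\in(N')^\perp=N^\perp$. For each $h\in N$ there are thus $r,s\geq1$ with
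$$[a,h]^{rs}=[a^r,h^s]=1.$$
Since $N$ is finitely generated, there is $e\geq1$ such that $[a^e,h]=[a,h]^e=1$ for all $h\in N$. Then $a^e\in Z$, a contradiction.

So $N/Z$ is periodic, and by Lemma \ref{periodic} it is finite. The centralizer of $N/Z$ in $G$ has finite index, and it is soluble because $Z$ and $G/N$ are. By Theorem \ref{vs}, $G$ is finite-by-nilpotent. This proves Claim 1.

By Claim 1, finitely many Engel elements generate a subgroup with the maximal condition. By Baer's theorem this subgroup is nilpotent. So the Engel elements of $G$ generate a locally nilpotent normal subgroup, and Claim 2 follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}] By Theorem \ref{main}, the finitely generated subgroups of $A$ are finite-by-nilpotent. So $T$ is a locally finite subgroup, normal in $G$, and $A/T$ is torsion-free and locally nilpotent.

Take a ladder in $A/T$, and lift it to elements $a_i,b_i$ of $A$. They generate a group $K$ that has a torsion-free normal subgroup of some finite index $e$. For $i<j$ the commutator $[a_i^e,b_j^e]$ lies both in this subgroup and in $T$, so it is trivial. Also $a_i\not\sim b_i$, because $A/T$ has unique roots. We have a virtual ladder in $K$. By Propositions \ref{ladder} and \ref{geom} and Lemma \ref{local}(1),
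$$\cd(A/T)\leq d(d+1)+4(d+1)^2<5(d+1)^2.$$
Bludov's theorem now shows that $A/T$ is hypercentral.

Let $Q$ be a nonabelian nilpotent group of finite centralizer dimension, and let $z\in Z_2(Q)\setminus Z(Q)$. Then $C_Q(z)$ contains $Q'$. It has smaller centralizer dimension than $Q$, since any ladder in it can be preceded by a pair $(z,b)$ with $[z,b]\neq1$. By induction the derived length of $Q$ is at most $\cd(Q)+1$. Applying this to the finitely generated subgroups of $A/T$ completes the proof of Claim 1.

We turn to Claim 2. A finitely generated group $G$ is defined over a finitely generated subfield of $k$. So under either hypothesis the finite subgroups of $G$ have bounded order, and $T$ is finite. Thus $A$ is finite-by-hypercentral.

Conversely, let $B$ be a normal subgroup of $G$ having a finite normal subgroup $B_0$ such that $B/B_0$ is hypercentral. For $y\in B$ and $x\in G$ we have $[x,y]\in B$, so the sequence $[x,{}_n\,y]$ enters $B_0$ and stays there. Hence $y$ is almost Engel and $\E(y)\subseteq B_0$. If $B/B_0$ is nilpotent of class $c$, the sequence reaches $\E(y)$ within $c+1+|B_0|$ steps, so $y$ is almost nil. It follows that $A$ contains every such $B$, that all elements of $A$ are almost Engel, and that their sinks lie in $T$.

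Finally, let $F/T$ be the Fitting subgroup of $A/T$. It is nilpotent because $\cd(A/T)$ is finite. So $F$ is a finite-by-nilpotent normal subgroup of $G$, and its elements are almost nil. If $y\in G$ is almost nil, there is an $n$ such that $[x,{}_n\,y]\in T$ for all $x\in A$. By Wagner's theorem $y\in F$. Hence $F$ is the set of almost nil elements, and it contains every finite-by-nilpotent normal subgroup of $G$.
\end{proof}

\end{document}
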